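\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm, fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Imp}{\mathit{Imp}}
\newcommand{\HOD}{\mathit{HOD}}
\newcommand{\hook}{\mathord{\upharpoonright}}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}

\title{Iterating the Implicitly Constructible Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Groszek and Hamkins proved that the implicitly constructible universe $\Imp$ can differ from its own $\Imp$. We show that the iterates of $\Imp$ can descend for any given ordinal number of steps, even when $V=\HOD$, and can arrive at any given set-generic extension of $L$. They can also descend through all the ordinals. The intersection of the finite iterates can fail to satisfy AC, and can fail to satisfy ZF.
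\end{abstract}

\section{Introduction}

Hamkins and Leahy \cite{HL} obtained the inner model $\Imp$ by using implicit definitions in G\"odel's construction of $L$.

\begin{definition}
Let $X$ be transitive. A set $S\subseteq X$ is \emph{implicitly definable} over $X$ if some first-order sentence with parameters from $X$ holds in $(X,\in,S)$ and fails in $(X,\in,S')$ for every other $S'\subseteq X$. Put $\Imp_0=\emptyset$, let $\Imp_{\alpha+1}$ consist of the sets implicitly definable over $\Imp_\alpha$, and take unions at limits. The union of this hierarchy is $\Imp$.
\end{definition}

\begin{definition}
The \emph{iterates} of $\Imp$ are $\Imp^{[0]}=V$, $\Imp^{[\alpha+1]}=(\Imp)^{\Imp^{[\alpha]}}$, and $\Imp^{[\lambda]}=\bigcap_{\alpha<\lambda}\Imp^{[\alpha]}$ for limit $\lambda$.
\end{definition}

This recursion takes place outside the model. The iterates will be uniformly definable in all our models except that of Theorem~\ref{thm-notZF}.

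\begin{proposition}[Hamkins and Leahy \cite{HL}; Groszek and Hamkins \cite{GH}]
The class $\Imp$ is an inner model of ZF lying between $L$ and $\HOD$. Each of $\Imp\neq\HOD$ and $\Imp^{[2]}\neq\Imp^{[1]}$ is relatively consistent with ZFC.
\end{proposition}

We extend this descent of two steps to every length. Let $M$ be any set-generic extension of $L$, possibly $L$ itself.
\begin{enumerate}
\item For each ordinal $\delta\geq1$, some cofinality-preserving extension of $M$ satisfies $V=\HOD$ and has iterates descending strictly to $\Imp^{[\delta]}=M$. (Theorems~\ref{thm-delta} and~\ref{thm-VHOD}.)
\item For each set-generic extension $M'$ of $M$, some further extension has $\Imp=M$ and $\HOD=M'$. (Theorem~\ref{thm-pair}.)
\item Consistently, $\Imp^{[\alpha+1]}\neq\Imp^{[\alpha]}$ for all ordinals $\alpha$. (Theorem~\ref{thm-Ord}.)
\item All the finite iterates can satisfy ZFC while $\Imp^{[\omega]}$ satisfies $\mathrm{ZF}+\neg\mathrm{AC}$, or while $\Imp^{[\omega]}$ is not a model of ZF. (Theorems~\ref{thm-notAC} and~\ref{thm-notZF}.)
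\end{enumerate}

The corresponding results for $\HOD$ are classical. McAloon \cite{Mc74} obtained an infinite descent, with or without choice in the intersection, and Harrington showed that the intersection need not satisfy ZF (see \cite{Z83}). Jech \cite{J75} obtained arbitrary ordinal lengths using Suslin trees, and Zadro\.zny \cite{Z81,Z83} obtained a descent through all the ordinals. Our constructions follow their plan of coding generics by further generics. Such results do not pass automatically to models smaller than $\HOD$. Ya'ar obtained arbitrarily long descents for $C(\mathtt{aa})$ \cite{Y2}, but showed that an infinite descent for $C^*$ requires an inner model with a measurable cardinal \cite{Y1}.

The main tool of \cite{GH} is a generic that is the unique solution of a definition. Such a generic remains the unique solution in every inner model containing it, so iteration does not remove it. We work instead with constructible sets that \emph{lose} all their implicit definitions when a branch is added to a tree. In this way $\Imp$ learns that the branch exists without acquiring it. The idea is suggested by Harrington's countable arithmetical class with a member that is not implicitly definable in arithmetic (see \cite{Sim}).

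Every countable model of ZFC is the $\HOD$ of a class-generic extension (see \cite{FHR}). We do not settle whether the same is true for $\Imp$. Our method prescribes only set-generic extensions of $L$.

\section{Preliminary Results and Notation}

We force over countable transitive models, and $L$ is the constructible universe of the model under discussion. Except for Theorem~\ref{thm-notZF}, the arguments convert as usual into proofs of consistency relative to ZF. We freely use Easton's lemma, the intermediate model theorem, and the basic properties of almost homogeneous forcing \cite{Jech}. We also need two results from the literature.

\begin{proposition}[Groszek and Hamkins {\cite[Section 3]{GH}}]\label{prop-sandwich}
Suppose $W[G]\subseteq N\subseteq W[G']$ are models of ZFC, where $G$ and $G'$ are generic over $W$ for the same almost homogeneous forcing. Then $(\Imp)^N=(\Imp)^{W[G]}$.
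\end{proposition}

\begin{proposition}[Hamkins {\cite[Key Lemma]{H}}]\label{prop-fresh}
Let $\mu$ be regular. A nontrivial forcing of size less than $\mu$, followed by a possibly trivial ${<}\mu$-closed forcing, adds no new subset of $\mu$ whose proper initial segments all lie in the ground model.
\end{proposition}

A \emph{tree on $\nu$} is a subset of $2^{<\nu}$ closed under initial segments. A \emph{branch} is an element of $2^\nu$ whose proper initial segments are all in the tree. All our coding rests on the following technical lemma, which is proved in Section~\ref{sec-technical}.

\begin{lemma}\label{lemma-technical}
Let $\nu<\mu$ be uncountable regular cardinals of a model $N$ of ZFC. Suppose that $\mathcal P(\mu)^N\subseteq L[g]$ for some $g\in N$ that is generic over $L$ for a poset in $L_\mu$. If $\langle T_i\mid i\in E\rangle\in L_\mu$ is a family of trees on $\nu$, then
$$\{i\in E\mid T_i\text{ has a branch in }N\}\in(\Imp)^N.$$
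\end{lemma}

If $N$ is a set-generic extension of $L$, every sufficiently large regular $\mu$ satisfies the hypothesis.

Call a tree on $\nu$ \emph{$\chi$-coherent} if each of its $\nu$ levels is exactly one equivalence class of strings under the relation of differing in fewer than $\chi$ places.

\begin{proposition}
In $L$, let $\mu$ be regular and $\nu=\mu^+$. There is an $\omega$-coherent $\nu$-Suslin tree. There is also a $\mu$-coherent, ${<}\mu$-closed $\nu$-Suslin tree.
\end{proposition}

\begin{proof}
By Brodsky and Rinot (\cite[Corollary 1.10]{BR1} and \cite[Section 6]{BR2}), $L$ has a splitting, uniformly coherent $\nu$-Suslin tree. Its nodes are sequences of ordinals, any two of which differ at finitely many common arguments, and replacing an initial segment of a node by another node of the same length gives a node. For each $\xi<\nu$, map the set of values that nodes take at $\xi$ onto $2$. The image of the tree is $\omega$-coherent. It is Suslin because it splits and its antichains pull back.

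For the second tree, use $\diamondsuit$ on the ordinals of cofinality $\mu$. At each level choose one string whose proper initial segments are nodes, and take its equivalence class. By the regularity of $\mu$, the union of a chain of fewer than $\mu$ nodes is then a node, so the construction never halts. Suppose that at a level $\beta$ of cofinality $\mu$, the $\diamondsuit$-sequence guesses a maximal antichain $X$ of the tree below $\beta$. There are $\mu$ sets $e\subseteq\beta$ of size less than $\mu$. For each of them, densely many nodes extend a member of $X$ once their values on $e$ are reversed. Choose the string at level $\beta$ to meet all these dense sets. This seals $X$, and the usual argument shows that the tree is Suslin.
\end{proof}

From now on $M=L[a]$ is a set-generic extension of $L$. Fix an infinite cardinal $\sigma$ of $L$, larger than the forcing, with $\emptyset\neq a\subseteq\sigma$. The forcing $\PP$ is always defined in $L$ and is of one of two types.
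\begin{enumerate}
\item[(I)] $\PP$ is an $\omega$-coherent $\nu_0$-Suslin tree, where $\nu_0=\sigma^{++}$.
\item[(II)] Let $\langle\sigma_k\mid k\in\mathrm{Ord}\rangle$ be a continuous increasing sequence of singular cardinals above $\sigma$, definable in $L$. Put $\mu_k=\sigma_k^{++}$ and $\nu_k=\mu_k^+$. Then $\PP$ is the set-support product of $\mu_k$-coherent, ${<}\mu_k$-closed $\nu_k$-Suslin trees.
\end{enumerate}
Small forcing preserves Suslin trees, so over $M$ type (I) is $\nu_0$-c.c.\ and ${<}\nu_0$-distributive. In type (II), $\PP_{<k}$ has size at most $\sigma_k^+$, $\PP_{<k+1}$ is $\nu_k$-c.c., and $\PP_{\geq k}$ is ${<}\mu_k$-closed in $L$. By Easton's argument it satisfies the forcing theorem and preserves ZFC, with a predicate for the generic. Both types preserve cofinalities and add no subsets of $\sigma$.

We view conditions as partial functions from a class $\Omega$ of \emph{positions} into $2$. The positions form consecutive \emph{blocks}, block $k$ being a copy of $\nu_k$. In type (I) there is only block $0$. The generic over $M$ is a function $b:\Omega\to2$.

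A \emph{flip} is a finite set of positions in type (I). In type (II) it is a constructible set having fewer than $\mu_k$ positions in each block $k$. Reversing the values on a flip $e$ is an automorphism $q\mapsto q+e$ of $\PP$, so $b+e$ is also generic. By coherence, for each condition $q$ the set
$$d(q)=\{\xi\in\dom q\mid q(\xi)\neq b(\xi)\}$$
is a flip.

Each construction will fix, definably in $L$, pairwise disjoint unbounded subsets of the blocks, called \emph{columns}. For a column $I$ in block $k$, the restrictions $q\hook I$ form a tree $T_I$ on $\nu_k$, after reindexing.

\begin{definition}
Let $J=J(b)$ be a union of columns, defined from $b$ and parameters in $M$. Let $\Delta$ be an ideal of flips, definable in $L$ and containing the finite ones. Put $D=\{q\in\PP\mid d(q)\in\Delta\}$. Let $A=A(b)$ be the disjoint union of $a$, $b\hook J$ and $D$. Let $A^k$ be the disjoint union of $a$, $b\hook(J\cap\Omega_{<k})$ and $D\cap\PP_{<k}$. Define
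$$N(J,\Delta)=L[A]=\bigcup_k L[A^k].$$
Write $F(\gamma,A)$ for the $\gamma$th element in the canonical well-ordering of $L[A]$.
\end{definition}

This is an inner model of ZFC in $M[b]$. In type (I) we have $D=\PP$, and the model is simply $M[b\hook J]$.

\begin{lemma}\label{lemma-invariant}
Let $\tau\in M$ be a $\PP_{<k}$-name for a set of ordinals, and let $p\subseteq b$ be a condition. If $\tau^{b+e}=\tau^b$ for every $e\in\Delta$ disjoint from $J\cup\dom p$, then $\tau^b\in L[A^k]$.
\end{lemma}

\begin{proof}
We claim that $\xi\in\tau^b$ if and only if $\xi\in\tau$ is forced by some $q\in D\cap\PP_{<k}$ that extends $p\hook\Omega_{<k}$ and agrees with $b$ on $J\cap\dom q$. For the forward direction take $q\subseteq b$. Conversely, given such a $q$, the hypothesis applies to $e=d(q)$, and $q\subseteq b+e$. So $\xi\in\tau^{b+e}=\tau^b$.
\end{proof}

\begin{proposition}\label{prop-step}
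Let $N=N(J,\Delta)$ and $N'=N(J',\Delta')$, where $J'\subseteq J$ and $\Delta\subseteq\Delta'$. Suppose that
\begin{equation}
J(b+e)=J(b)\quad\text{for every $e\in\Delta'$ disjoint from $J'$.}\tag{$*$}
\end{equation}
Then:
\begin{enumerate}
\item $(\HOD)^N\subseteq N'$.
\item For each column $I$, the tree $T_I$ has a branch in $N$ if and only if $I\subseteq J$.
\item For each block, the set of its columns that are included in $J$ belongs to $(\Imp)^N$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $e$ as in $(*)$, we obtain $A(b+e)$ from $A(b)$ by adding $e$ to $b\hook J$ and to the members of $D$. So $b$ and $b+e$ give the same model $N$. If a set of ordinals $\tau^b$ is ordinal definable in $N$, some $p\subseteq b$ forces $\tau$ to obey that definition. Lemma~\ref{lemma-invariant}, applied to $J'$ and $\Delta'$, puts $\tau^b$ in $N'$. This proves (1).

If $e\in\Delta$ is disjoint from $J$, then $A(b+e)=A(b)$. For any set of ordinals $\tau^b\in N$, some $p\subseteq b$ forces $\tau=F(\gamma,A(\dot b))$ for a fixed $\gamma$. Hence
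\begin{equation}
\tau^{b+e}=\tau^b\quad\text{for every $e\in\Delta$ disjoint from $J\cup\dom p$.}\tag{$\dagger$}
\end{equation}
If $I\subseteq J$, then $b\hook I$ is a branch of $T_I$ in $N$. Otherwise $b\hook I\notin N$, as we see by applying $(\dagger)$ to a single position of $I$ outside $\dom p$. By coherence and the regularity of $\nu_k$, any branch of $T_I$ in $M[b]$ differs from $b\hook I$ on a bounded, hence constructible, set. So $N$ has no branch of $T_I$. This proves (2).

For (3), consider block $k$ and let $\mu=\nu_k^{++}$. Every subset of $\mu$ in $M[b]$ has a $\PP_{<k+1}$-name. By $(\dagger)$ and Lemma~\ref{lemma-invariant}, $\mathcal P(\mu)^N\subseteq L[A^{k+1}]\subseteq N$. The middle model lies in an extension of $L$ by a forcing of size $\nu_k$, so it is a generic extension by an algebra of size at most $\nu_k^+$. Now apply (2) and Lemma~\ref{lemma-technical}.
\end{proof}

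At limit stages we use one further observation. Suppose $N'\models\mathrm{ZFC}$ is contained in each of some inner models $N_\beta$ and has every set of ordinals common to them. Then $N'=\bigcap_\beta N_\beta$. Indeed, a counterexample of least rank would be a subset of some $V_\gamma^{N'}$, and a bijection in $N'$ would convert it into a set of ordinals.

\section{Separating the Iterates of $\Imp$}\label{sec-delta}

Given an ordinal $\delta\geq1$, we build a descent of $\delta$ steps that ends at $M$. Take $\sigma>\delta$, and let $\PP$ be of type (I).

\begin{definition}\label{def-delta}
Choose a column for each label $(\beta,i)$ and for each label $(\beta,\xi,\varepsilon)$, where $\beta<\delta$, $i<\sigma$, $\xi<\nu_0$ and $\varepsilon<2$. Arrange that the column $(\beta,\xi,\varepsilon)$ lies entirely above $\xi$. We call $\beta$ the \emph{lifetime} of the column. Decide which columns are \emph{kept} by recursion on their least elements:
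\begin{itemize}
\item $(\beta,i)$ is kept if and only if $i\in a$;
\item $(\beta,\xi,\varepsilon)$ is kept if and only if $b(\xi)=\varepsilon$ and $\xi$ lies in a kept column of lifetime greater than $\beta$.
\end{itemize}
For $\alpha\leq\delta$, let $J_\alpha$ be the union of the kept columns of lifetime at least $\alpha$. Let $A_\alpha$ be the associated set, and let $N_\alpha=L[A_\alpha]=M[b\hook J_\alpha]$.
\end{definition}

The assignment of lifetimes is constructible, so the models $N_\alpha$ decrease and are uniformly definable in $N_0$. Also $N_\delta=M$.

\begin{claim}\label{claim-succ}
For $\alpha<\delta$ we have $(\Imp)^{N_\alpha}=(\HOD)^{N_\alpha}=N_{\alpha+1}\neq N_\alpha$.
\end{claim}

\begin{proof}
In deciding whether to keep a column of lifetime at least $\alpha$, the recursion consults only columns of greater lifetime, and reads $b$ only on those that are kept. By induction, a flip disjoint from $J_{\alpha+1}$ changes none of these decisions. Thus $(*)$ holds for $J_\alpha$ and $J_{\alpha+1}$.

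By Proposition~\ref{prop-step}(3), the set of kept columns of lifetime $\alpha$ is in $(\Imp)^{N_\alpha}$. Their labels list $a$ and $b\hook J_{\alpha+1}$. With part (1), this gives
$$N_{\alpha+1}\subseteq(\Imp)^{N_\alpha}\subseteq(\HOD)^{N_\alpha}\subseteq N_{\alpha+1}.$$
By part (2), for $i\in a$ the tree of the column $(\alpha,i)$ has a branch in $N_\alpha$ and none in $N_{\alpha+1}$.
\end{proof}

\begin{claim}\label{claim-limit}
For limit $\alpha\leq\delta$ we have $N_\alpha=\bigcap_{\beta<\alpha}N_\beta$.
\end{claim}

\begin{proof}
Let $\tau^b$ be a set of ordinals in the intersection, and define $\gamma_\beta$ by $\tau^b=F(\gamma_\beta,A_\beta)$. By distributivity, $\langle\gamma_\beta\mid\beta<\alpha\rangle\in M$. So a single $p\subseteq b$ forces $\tau=F(\gamma_\beta,A_\beta(\dot b))$ for all $\beta<\alpha$.

Let $e$ be a flip disjoint from $J_\alpha\cup\dom p$. Since $e$ is finite, it is disjoint from $J_\beta$ for some $\beta<\alpha$. Then $A_\beta(b+e)=A_\beta(b)$, so $\tau^{b+e}=\tau^b$. By Lemma~\ref{lemma-invariant}, $\tau^b\in N_\alpha$.
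\end{proof}

We may take $\sigma$ as large as we like, so the model $N_0$ gives the following result.

\begin{theorem}\label{thm-delta}
Let $M$ be a set-generic extension of $L$, and let $\delta\geq1$ and $\theta$ be ordinals. There is a set-generic extension $N$ of $M$, with the same cofinalities and the same $V_\theta$, in which $\langle\Imp^{[\alpha]}\mid\alpha\leq\delta\rangle$ is a strictly decreasing sequence of models of ZFC and $\Imp^{[\delta]}=M$. In particular, when $M=L$ the iterates stabilize exactly at $\delta$.
\end{theorem}

\section{Prescribing $\Imp$ and $\HOD$}

In the models above, $\Imp$ and $\HOD$ coincide. We now add a code that $\HOD$ can read and $\Imp$ cannot. As in \cite{GH}, we hide the code by placing the model between two homogeneous extensions.

\begin{definition}
Let $W=L[g]$, where $g$ is generic for an atomless complete Boolean algebra $\BB$. In $L$, choose a singular cardinal $\sigma_0$ with $\BB\in L_{\sigma_0}$. In this section put $\sigma_i=\sigma_0^{+\omega\cdot i}$ and $\mu_i=\sigma_i^{++}$, and let $\lambda$ be least with $\sigma_\lambda=\lambda$. With full supports, and with sequences ordered by extension, let
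$$\CC=\Big(\prod_{i<\lambda}\BB^{<\mu_i}\Big)^L,\qquad \HH=\Big(\prod_{i<\lambda}2^{<\mu_i}\Big)^W.$$
Let $(C,C')$ be $\CC\times\CC$-generic over $W$, with components $c_i,c_i':\mu_i\to\BB$. Define $H=\langle h_i\mid i<\lambda\rangle$, where $h_i:\mu_i\to2$ and $h_i(\xi)=1$ if and only if $c_i'(\xi)\in g$.
\end{definition}

Both products are almost homogeneous, and $\CC\times\CC$ is forcing equivalent to $\CC$. All the $\sigma_i$ for $i\leq\lambda$ are singular, so by Easton's argument $\CC$ preserves cofinalities over $W$ and adds no subsets of $\sigma_0$.

The rule defining $H$ is a projection $\pi:\CC\to\HH$ in $W$. To see this, suppose $r$ extends $\pi(s)$. Since $|\BB|<\mu_i$, we can lengthen $r$ so that its sequence of lengths is in $L$. Fix a name $\dot r$, and extend $s$ using the Boolean values of the statements $\dot r_i(\xi)=1$. The result projects to $r$. In particular, $H$ is $\HH$-generic over $W[C]$.

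\begin{definition}\label{def-K}
Let $N=W[C,H\hook K]$, where $K\subseteq\lambda$ is chosen in one of two ways.
\begin{enumerate}
\item[(a)] $K$ is a given subset of $\sigma_0$ in $W$.
\item[(b)] Fix a constructible list $\langle x_j\mid j<\lambda\rangle$ in which every element of $L_\lambda$ occurs unboundedly often. Recursively put $j\in K$ if and only if $x_j$ is in the disjoint union of $g$ and the graphs of $C\hook j$ and $H\hook(K\cap j)$, viewed as sets of triples.
\end{enumerate}
\end{definition}

Choice (b) is a form of McAloon's self-encoding construction \cite{Mc71}. It makes $\{x_j\mid j\in K\}$ a code for $g$, $C$ and $H\hook K$, so that $N=L[K]$.

\begin{claim}\label{claim-hidden}
For either choice, $(\Imp)^N\subseteq(\HOD)^W$, and $K$ is ordinal definable in $N$.
\end{claim}

\begin{proof}
We have $W[C]\subseteq N\subseteq W[C,C']$. Since $\CC$ is constructible and almost homogeneous, Proposition~\ref{prop-sandwich} gives
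$$(\Imp)^N=(\Imp)^{W[C]}\subseteq(\HOD)^{W[C]}\subseteq(\HOD)^W.$$

Let $W_i=W[C\hook i,H\hook(K\cap i)]$. Then $W_i\subseteq W[C\hook i,C'\hook i]$, and $N$ is contained in the extension of $W_i$ by the coordinates of $C$ and $C'$ from $i$ on. By Easton's lemma, $\mathcal P(\sigma_i)^N\subseteq W_i$ and $\mathcal P(\mu_i)^N\subseteq W_{i+1}$. We show that $i\notin K$ if and only if $N$ satisfies the following:
\begin{quote}
There are $y\subseteq\sigma_i$ and $c\subseteq\mu_i$ such that all proper initial segments of $c$ are in $L$, and $\mathcal P(\mu_i)\subseteq L[y,c]$.
\end{quote}
If $i\notin K$, take $y$ with $W_i=L[y]$, and let $c$ code $c_i$. Suppose instead that $i\in K$, and that $y$ and $c$ are witnesses. Then
$$c\in L[c_i][g][h_i][C\hook i,C'\hook i].$$
The last forcing has size less than $\mu_i$, and the forcing adding $h_i$ is ${<}\mu_i$-closed in $L[c_i][g]$. Two applications of Proposition~\ref{prop-fresh} give $c\in L[c_i]$. So $L[y,c]\subseteq W[C\hook(i+1),C'\hook i]$. But $h_i\in N$ is generic over this model, a contradiction.
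\end{proof}

Apply choice (b) with $W$ the model $N_0$ of Section~\ref{sec-delta}, and with $\sigma_0>\nu_0$. Then $N=L[K]$ satisfies $V=\HOD$, and $(\Imp)^N\subseteq(\HOD)^{N_0}=N_1$. The trees $T_I$ have the same branches in $N$ as in $N_0$. By Lemma~\ref{lemma-technical}, the set of kept columns is in $(\Imp)^N$, so $(\Imp)^N=N_1$. We have proved:

\begin{theorem}\label{thm-VHOD}
In Theorem~\ref{thm-delta} we may also require that $N\models V=\HOD$.
\end{theorem}

Choice (a) shows that, among set-generic extensions of $L$, inclusion is the only constraint on the pair $(\Imp,\HOD)$.

\begin{theorem}\label{thm-pair}
Let $M\subseteq M'$ be set-generic extensions of $L$. There is a set-generic extension $N$ of $M'$ with $(\Imp)^N=M$ and $(\HOD)^N=M'$.
\end{theorem}

\begin{proof}
Write $M=L[a]$ and $M'=L[a']$, for sets of ordinals $a$ and $a'$. Let $r$ be $\mathrm{Col}(\omega,\kappa)$-generic over $M'$, with $\kappa$ so large that $M'[r]$ is also a $\mathrm{Col}(\omega,\kappa)$-extension of $M$. Carry out Definition~\ref{def-delta} for $a$, with $\delta=1$, $\sigma$ large, and $b$ generic over $M'[r]$. Then $J_0\in M$ is the union of the columns $(0,i)$ for $i\in a$. Put $W=M'[r][b\hook J_0]$.

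The function $b\hook J_0$ is generic for $\{q\hook J_0\mid q\in\PP\}$, which the flips make almost homogeneous. So $W$ is an almost homogeneous extension of both $M$ and $M'$.

Form $N$ by choice (a), with $K=a'$ and $\sigma_0>\nu_0$. By Claim~\ref{claim-hidden}, $(\Imp)^N\subseteq(\HOD)^W\subseteq M$ and $a'\in(\HOD)^N$. By Proposition~\ref{prop-step}(2) over $M'[r]$, the tree of the column $(0,i)$ has a branch in $W$, equivalently in $N$, exactly when $i\in a$. So $a\in(\Imp)^N$ by Lemma~\ref{lemma-technical}.

Finally, $N$ is an extension of $W$ by $\CC\times(\HH\hook a')$. This forcing is almost homogeneous and is definable in $W$ from parameters in $M'$. Hence $(\HOD)^N\subseteq M'$.
\end{proof}

\section{Descending Through All the Ordinals}

We next build a descent that never stops. Let $\PP$ be of type (II). Each block will code the blocks below it.

\begin{definition}
Let $\Delta_\alpha$ consist of the finite flips, together with the flips $e$ for which $e\setminus\Omega_{<\beta}$ is finite for some $\beta<\alpha$.

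In block $k$, choose a column for each label $(\beta,x)$ with $\beta\leq k$ and $x\in L_{\mu_k}$. Its lifetime is $\beta$. Let $J_\alpha$ be the union of the kept columns of lifetime at least $\alpha$, and let $D_\alpha$, $A_\alpha$ and $N_\alpha=N(J_\alpha,\Delta_\alpha)$ be the associated classes. Here, by recursion on $k$, the column $(\beta,x)$ of block $k$ is kept if and only if $x\in A^k_{\beta+1}$.
\end{definition}

For $\alpha\leq\beta$, we can compute $A_\beta^k$ from $A_\alpha^k$ by a rule that does not depend on $b$: discard the columns of lifetime less than $\beta$, and close $D_\alpha\cap\PP_{<k}$ under the flips in $\Delta_\beta$. In particular the models $N_\alpha$ decrease.

\begin{claim}\label{claim-Ordsucc}
If $e\in\Delta_\alpha$ is disjoint from $J_\alpha$, then $A_\alpha(b+e)=A_\alpha(b)$. Moreover $(\Imp)^{N_\alpha}=N_{\alpha+1}\neq N_\alpha$.
\end{claim}

\begin{proof}
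The flip $e$ does not change $D_\alpha$, because $\Delta_\alpha$ is an ideal. Suppose inductively that it does not change $A_\alpha^l$ for any $l<k$. These sets determine $J_\alpha\cap\Omega_{<k}$, and $b$ agrees with $b+e$ there. So it does not change $A_\alpha^k$.

The class $A_{\alpha+1}$ determines $J_\alpha$, so the first assertion for $\alpha+1$ gives $(*)$ for $N_\alpha$ and $N_{\alpha+1}$. For $k\geq\alpha$, the labels of the kept columns of lifetime $\alpha$ in block $k$ list the nonempty set $A^k_{\alpha+1}$. Proposition~\ref{prop-step} now applies as in Claim~\ref{claim-succ}.
\end{proof}

\begin{claim}
For limit $\alpha$ we have $N_\alpha=\bigcap_{\beta<\alpha}N_\beta$. The intersection of all the $N_\alpha$ is $M$.
\end{claim}

\begin{proof}
If $k<\beta$, then $J_\beta$ is disjoint from $\Omega_{<k}$, and $\Delta_\beta$ contains every flip included in $\Omega_{<k}$. So the classes $A_\beta$ for $\beta>k$ are uniformly defined from $a$ and $b\hook\Omega_{\geq k}$. The model $M[b\hook\Omega_{\geq k}]$ has no new sequences of ordinals of length less than $\mu_k$. This proves the second assertion.

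Let $\alpha$ be a limit. There is $k<\alpha$ with $\cf^L(\alpha)<\mu_k$, since otherwise $\sigma_\alpha=\alpha$ would be regular in $L$. Fix in $L$ a cofinal set $B\subseteq(k,\alpha)$ of size less than $\mu_k$. Let $\tau^b$ be a set of ordinals in $\bigcap_{\beta<\alpha}N_\beta$, and write $\tau^b=F(\gamma_\beta,A_\beta)$ for $\beta\in B$. The sequence $\langle\gamma_\beta\mid\beta\in B\rangle$ is in $M[b\hook\Omega_{\geq k}]$, hence in $M$. So a single $p\subseteq b$ forces all these equations.

Let $e\in\Delta_\alpha$ be disjoint from $J_\alpha\cup\dom p$, and choose $l<\alpha$ with $e\setminus\Omega_{<l}$ finite. For all large $\beta\in B$, we have $e\in\Delta_\beta$ and $e\cap J_\beta=\emptyset$. Claim~\ref{claim-Ordsucc} gives $\tau^{b+e}=\tau^b$, and Lemma~\ref{lemma-invariant} gives $\tau^b\in N_\alpha$.
\end{proof}

In $N_0$ the kept columns are those whose trees have branches. From them we define $A_1$, and hence the whole sequence of models. Taking $N=N_0$ gives:

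\begin{theorem}\label{thm-Ord}
Suppose $L$ has a definable closed unbounded class of singular cardinals, and let $M$ be a set-generic extension of $L$. Some cofinality-preserving class-generic extension of $M$ has an inner model $N\models\mathrm{ZFC}$ in which $\langle\Imp^{[\alpha]}\mid\alpha\in\mathrm{Ord}\rangle$ is a uniformly definable, strictly decreasing sequence of models of ZFC with intersection $M$.
\end{theorem}

The hypothesis holds whenever the inaccessible cardinals of $L$ are bounded, so it adds no consistency strength.

\section{Losing Axioms at Stage $\omega$}

We give two models in which the finite iterates satisfy ZFC and their intersection does not. The first is a variation on Section~\ref{sec-delta}.

\begin{definition}
Let $\langle r_k\mid k<\omega\rangle$ be generic over $L$ for the finite-support product of Cohen forcing, and put $M_n=L[\langle r_k\mid k\geq n\rangle]$. Let $b$ be generic over $M_0$ for $\PP$ of type (I). Follow Definition~\ref{def-delta} with $\delta=\omega$, except that a column $(n,i)$ is kept if and only if $i$ codes a pair $(k,j)$ with $k>n$ and $r_k(j)=1$. Put $N_n=M_n[b\hook J_n]$.
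\end{definition}

\begin{claim}
We have $(\Imp)^{N_n}=N_{n+1}$, and $\bigcap_nN_n=\bigcap_nM_n$.
\end{claim}

\begin{proof}
The set $J_n$ is defined from $b$ and parameters in $M_{n+1}$, and $(*)$ holds as before. By Proposition~\ref{prop-step}(1) over $M_{n+1}$, the $\HOD$ of $M_{n+1}[b\hook J_n]$ is contained in $N_{n+1}$. Since $N_n$ is a Cohen extension of that model, $(\HOD)^{N_n}\subseteq N_{n+1}$. Part (3), over $M_n$, gives $N_{n+1}\subseteq(\Imp)^{N_n}$. Finally, the proof of Claim~\ref{claim-limit} over $M_n$ shows that $\bigcap_{m\geq n}M_n[b\hook J_m]=M_n$, so $\bigcap_mN_m\subseteq M_n$.
\end{proof}

The intersection $W=\bigcap_nM_n$ is a definable class of every $M_n$, so it satisfies ZF. The failure of choice in intersections of this kind is familiar, and we include a proof.

For $f\in(\omega^\omega)^L$, let $X_f$ be the set of sequences of finite strings that eventually agree with $\langle r_k\hook f(k)\mid k<\omega\rangle$. The map $f\mapsto X_f$ is in $W$. Suppose $h\in W$ satisfies $h(f)\in X_f$ for all $f$, and let $\dot h\in L$ name it. For a Cohen condition $p$ and $n<\omega$, let
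$$Y_{p,n}=\{f\mid p\Vdash(\forall k\geq n)\ \dot h(f)(k)=\dot r_k\hook f(k)\}.$$
These sets form a countable family in $L$, and those with $p$ in the generic cover $(\omega^\omega)^L$. By diagonalization in $L$, there are $p$ in the generic and $k\geq n$ such that $\{f(k)\mid f\in Y_{p,n}\}$ is infinite. Then $r_k=\bigcup\{h(f)(k)\mid f\in Y_{p,n}\}$ lies in $W\subseteq M_{k+1}$, which is impossible. This proves:

\begin{theorem}\label{thm-notAC}
In some set-generic extension of $L$, every $\Imp^{[n]}$ satisfies ZFC, and $\Imp^{[\omega]}$ satisfies $\mathrm{ZF}+\neg\mathrm{AC}$.
\end{theorem}

The second model is an analogue of Harrington's: we make the finite iterates evaluate the truth of sentences. The device that expresses negation is that a code becomes unreadable when \emph{all} of its trees have branches. Let $M=L$ be the minimal transitive model of ZFC. It is pointwise definable and has no inaccessible cardinals. Take $a=\{0\}$, let $\PP$ be of type (II), and let $\Delta$ consist of the finite flips.

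\begin{definition}
A \emph{statement} is either the false symbol $\bot$, of height $0$, or a sentence $\exists x_n\neg\cdots\exists x_1\neg\psi$, of height $n+1$, where $n\geq0$ and $\psi$ is quantifier-free with parameters in $L$. The \emph{children} of $\exists x\neg\varphi(x)$ are the statements $\varphi(y)$ for $y\in L$. A true quantifier-free sentence has the single child $\bot$. The remaining statements have no children.
\end{definition}

Children have smaller height than their parents, and a statement is true in $L$ exactly when it has a false child. Every sentence is effectively equivalent to a statement.

\begin{definition}
An \emph{owner} is either a statement or an ordinal $m\leq\omega$, called a \emph{timer}. In block $k$, choose a column for each label $(o,x)\in L_{\mu_k}$ with $o$ an owner. By recursion on $k$, this column is kept in just two cases. The first is that $o=\omega$ and $x\in D\cap\PP_{<k}$. The second is that $x=(\xi,b(\xi))$, where $\xi\in\Omega_{<k}$ lies in a column \emph{watched} by $o$. We tag labels so that the two cases are distinguishable. Watching is defined as follows.
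\begin{itemize}
\item The timer $\omega$ watches its own kept columns.
\item A timer $m<\omega$ watches the kept columns of larger timers, the kept columns of statements of height $m$, and all columns of statements of height greater than $m$.
\item A statement watches its own kept columns and all columns of its parents.
\end{itemize}
A statement is \emph{full at $n$} if it is true or has height at least $n$. Let $J_n$ be the union of the kept columns of timers $m\geq n$, the kept columns of statements, and all columns of statements that are full at $n$. Let $N_n=N(J_n,\Delta)=L[A_n]$.
\end{definition}

The definition of $J_n$ needs truth only for statements of height less than $n$. So each $J_n$ separately is definable from $b$, and each $N_n$ satisfies ZFC.

\begin{claim}
For each $n$ we have $(\Imp)^{N_n}=N_{n+1}$.
\end{claim}

\begin{proof}
Clearly $J_{n+1}\subseteq J_n$. Let $O$ consist of the timers $m\geq n$ and the statements that are false or have height at least $n$. The parents of a statement in $O$ are full at $n+1$, and it follows that owners in $O$ watch only columns included in $J_{n+1}$. Which columns they watch depends on $b$ only through which columns of owners in $O$ are kept. Finite flips do not change $D$. So, by induction on blocks, a finite flip disjoint from $J_{n+1}$ does not change which columns of owners in $O$ are kept. All statements outside $O$ are true, and hence full. Thus $(*)$ holds, and $(\Imp)^{N_n}\subseteq N_{n+1}$.

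Call an owner \emph{visible} if it is a timer $m\geq n$ or a statement that is not full at $n$. Visibility is definable in $L$, and a column of a visible owner is included in $J_n$ exactly when it is kept.

Every column included in $J_{n+1}$ is watched by a visible owner. If the column belongs to a timer, or to a statement of height at least $n$, the timer $n$ watches it. If it belongs to a false statement of smaller height, that statement watches it. If it belongs to a true statement of smaller height, any false child watches it.

Given $k$, use Collection to find $l\geq k$ such that $L_{\mu_l}$ contains such visible owners for all the columns in $J_{n+1}\cap\Omega_{<k}$. We can then read $A_{n+1}^k$ from the labels of the kept columns of visible owners in block $l$. By Proposition~\ref{prop-step}(3), $A^k_{n+1}\in(\Imp)^{N_n}$.
\end{proof}

For a parameter-free statement $s$, let $I_s$ be the column $(s,\emptyset)$ of block $0$. It is not kept. If $s$ is true, then $b\hook I_s$ belongs to every $N_n$. If $s$ is false, then $T_{I_s}$ has no branch in $N_n$ once $n$ exceeds the height of $s$. So $T_{I_s}$ has a branch in $\bigcap_nN_n$ exactly when $s$ is true.

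If $\bigcap_nN_n$ satisfied Separation, it would therefore contain the theory of $L$. Since $\PP$ adds no reals, this theory would be an element of $L$, and so would be definable in $L$. That contradicts Tarski's theorem, and we conclude:

\begin{theorem}\label{thm-notZF}
If ZF has a transitive model, then ZFC has a transitive model in which every $\Imp^{[n]}$ satisfies ZFC, but $\Imp^{[\omega]}$ does not satisfy Separation.
\end{theorem}

\section{Proof of the Technical Lemma}\label{sec-technical}

It remains to prove Lemma~\ref{lemma-technical}. Fix $N$, $\nu$, $\mu$ and $g$ as in its statement, and let $\BB\in L_\mu$ be the poset for $g$. Throughout, $\Imp$ is computed in $N$. The cardinal $\lambda=\mu^+$ is the same in $L$ and in $N$, and $(H_\lambda)^N=L_\lambda[g]$.

We will find an ordinal $\alpha$ and assign, in $L$, a set $u\subseteq\alpha$ to each tree $T\in L_\mu$ on $\nu$, so that $u\in\Imp_{\alpha+1}$ exactly when $T$ has no branch in $N$. We identify sets of ordinals with binary strings.

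\begin{lemma}\label{lemma-levels}
Suppose $\mu<\alpha<\lambda$ and $L_\alpha\prec L_\lambda$. Then $L_\alpha$ is a definable subset of $\Imp_\alpha$, and $\Imp_\alpha$ is a definable subset of $L_\alpha[g]$.
\end{lemma}

\begin{proof}
We show by induction that $L_\gamma$ is a definable subset of $\Imp_\gamma$ for every limit $\gamma$. The two sets are equal when $\gamma=\omega$. For larger limits, definability follows from inclusion, since $\Imp_\gamma$ is transitive of rank $\gamma$ and the usual $\Sigma_1$ definition of $L$ has its witnesses in $L_\gamma$. Inclusion is preserved at limits of limits. To pass from $\gamma$ to $\gamma+\omega$, note that $L_\gamma\in\Imp_{\gamma+1}$. If $Y\in\Imp_{\gamma+n}$, the satisfaction relation of $(Y,\in)$ is implicitly definable finitely many levels later, so the set of definable subsets of $Y$ is in $\Imp_{\gamma+\omega}$. Thus $L_{\gamma+\omega}\subseteq\Imp_{\gamma+\omega}$.

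For $\gamma<\lambda$, the set $\Imp_\gamma$ has size at most $\mu$, and all its subsets lie in $L_\lambda[g]$. So $L_\lambda[g]$ computes the hierarchy below $\lambda$ correctly. Since $L_\alpha[g]\prec L_\lambda[g]$, the same definition gives $\Imp_\alpha$ in $L_\alpha[g]$.
\end{proof}

Fix a tree $T\in L_\mu$ on $\nu$. The next two definitions and the following lemma take place in $L$.

\begin{definition}
For $\beta\leq\lambda$, let
$$C_\beta=\{\gamma\mid\mu<\gamma<\beta,\ \cf\gamma=\mu,\ L_\gamma\prec L_\beta\}.$$
A \emph{checkpoint} is a limit ordinal $\beta<\lambda$ such that $C_\beta$ is cofinal in $\beta$ and has order type less than $\nu$. Let $\langle\gamma_\xi\mid\xi<\nu\rangle$ list the first $\nu$ elements of $C_\lambda$. Put $\beta_\xi=\sup_{\zeta<\xi}\gamma_\zeta$ and $\alpha=\sup_{\xi<\nu}\gamma_\xi$.
\end{definition}

If $L_\beta\prec L_\lambda$, then $C_\beta=C_\lambda\cap\beta$. So $\beta_\rho$ is a checkpoint for every limit $\rho<\nu$. Also $\beta_\xi<\gamma_\xi$ and $L_\alpha\prec L_\lambda$. Each $L_{\gamma_\xi}$ is closed under sequences of length less than $\mu$. This is because $\cf\gamma_\xi=\mu$, the model $L_{\gamma_\xi}$ enumerates each of its elements in length at most $\mu$, and $\mu^{<\mu}\subseteq L_\mu$.

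\begin{definition}
We define, by simultaneous recursion, a set $U$ of strings and distinguished strings $u_\beta$. A binary string $s$ of length less than $\lambda$ is in $U$ if, at every checkpoint $\beta\leq|s|$, at least one of the following holds:
\begin{enumerate}
\item[(i)] $s\hook\beta$ is eventually $0$;
\item[(ii)] $s\hook\beta=u_\beta$;
\item[(iii)] some nonempty final segment of $\langle s(\gamma)\mid\gamma\in C_\beta\rangle$, reindexed by its order type, is in $T$.
\end{enumerate}
Order $U$ by extension. A string of length $\gamma$ is \emph{$\gamma$-generic} if its proper initial segments are in $U\cap L_\gamma$, and they meet every dense subset of $U\cap L_\gamma$ definable with parameters over $(L_\gamma,\in,U\cap L_\gamma)$.

If $\beta$ is a checkpoint or $\beta=\alpha$, then $u_\beta$ is the string $s$ of length $\beta$ such that, for each $\gamma\in C_\beta$, the string $s\hook\gamma$ is the $<_L$-least $\gamma$-generic extension of $s\hook\sup(C_\beta\cap\gamma)$. If there is no such string, $u_\beta$ is undefined and (ii) fails.
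\end{definition}

The recursion is legitimate because $U\cap L_\gamma$ depends only on the $u_\beta$ for $\beta<\gamma$. It defines $U$ over $L_\lambda$ from $\mu$, $\nu$ and $T$, and the same formula defines $U\cap L_\gamma$ over $L_\gamma$ whenever $\mu<\gamma$ and $L_\gamma\prec L_\lambda$. A member of $U$ stays in $U$ if we append one bit, or if we append a string of zeros.

\begin{lemma}\label{lemma-extend}
Every $p\in U\cap L_{\gamma_\xi}$ has a $\gamma_\xi$-generic extension, and the least one is in $U\cap L_{\gamma_{\xi+1}}$.
\end{lemma}

\begin{proof}
Let $\gamma=\gamma_\xi$, and let $Z$ be the set of $\beta<\gamma$ such that $\beta>\max(\mu,\beta_\xi)$ and $L_\beta\prec L_\gamma$. By reflection in $L_\gamma$, and since $\cf\gamma>\omega$, the set $Z$ is closed and unbounded in $\gamma$. It contains no checkpoint, since $\sup C_\beta=\beta_\xi<\beta$ for $\beta\in Z$.

Starting from $p$, build a chain of length $\mu$ in $U\cap L_\gamma$ that meets the $\mu$ definable dense sets. After each step append zeros, so that the lengths lie in $Z$ and are cofinal in $\gamma$. At a limit step below $\mu$, the union is in $L_\gamma$ by closure, and it is in $U$ because its length is not a checkpoint. The final union is $\gamma$-generic.

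Every $\gamma$-generic string is in $U$, since $\gamma$ has cofinality $\mu$ and so is not a checkpoint. The least one extending $p$ is in $L_{\gamma_{\xi+1}}$ by elementarity.
\end{proof}

We return to $N$. Put $Q=U\cap L_\alpha$, and call $s\in2^\alpha$ \emph{good} if $s\hook\gamma_\xi$ is $\gamma_\xi$-generic for every $\xi<\nu$.

\begin{lemma}\label{lemma-good}
The string $u=u_\alpha$ exists and is good, and $u\hook\beta_\rho=u_{\beta_\rho}$ for limit $\rho<\nu$. If $T$ has a branch in $N$, then every proper initial segment of $u$ extends to a good string $s\neq u$ in $N$.
\end{lemma}

\begin{proof}
Build $u$ by recursion on $\xi$, maintaining $u\hook\beta_\xi\in U\cap L_{\gamma_\xi}$. Lemma~\ref{lemma-extend} supplies the successor steps. At a limit $\rho$, the string built so far is $u_{\beta_\rho}$. It is in $U$ by (ii), and in $L_{\gamma_\rho}$ by closure.

Let $c\in N$ be a branch of $T$, and let $\eta<\nu$. Begin with $s\hook\gamma_\eta=u\hook\gamma_\eta$, and continue by taking least generic extensions, with one change. On reaching each length $\gamma_\xi$ with $\xi\geq\eta$, first append a bit, given by
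$$s(\gamma_\eta)=1-u(\gamma_\eta),\qquad s(\gamma_{\eta+1+\zeta})=c(\zeta).$$
At a limit $\rho>\eta$, the construction has used only a proper initial segment of $c$, which belongs to $T$ and hence to $L$. So the construction up to $\rho$ is in $L$, and $s\hook\beta_\rho\in L_{\gamma_\rho}$ by closure. This string is in $U$ by (iii), so the recursion continues.
\end{proof}

\begin{lemma}\label{lemma-truth}
If $(\Imp_\alpha,\in,u)\models\varphi$, where $\varphi$ has parameters in $\Imp_\alpha$, then $u$ has a proper initial segment $p$ such that $(\Imp_\alpha,\in,s)\models\varphi$ for every good $s\supseteq p$.
\end{lemma}

\begin{proof}
We first show that a good string $s$ meets every dense open $X\subseteq Q$ definable with parameters over $L_\alpha[g]$. Choose names for the parameters, and $q_0\in g$ forcing over $L_\alpha$ that $\dot X$ is dense and open. For $q\leq q_0$ in $\BB$, the set
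$$X_q=\{p\in Q\mid(\exists q'\leq q)\ q'\Vdash p\in\dot X\}$$
is dense, open and definable over $L_\alpha$. Take $\xi$ such that $L_{\gamma_\xi}$ contains the names. It also contains every $q\in\BB$. By elementarity and $\gamma_\xi$-genericity, $s\hook\gamma_\xi$ belongs to every $X_q$. Thus the conditions forcing $s\hook\gamma_\xi\in\dot X$ are dense below $q_0$, and $s\hook\gamma_\xi\in X$.

Now define forcing by $Q$ for sentences about $(\Imp_\alpha,\in,S)$. Atomic sentences not involving $S$ are forced when true, and $p$ forces $S(y)$ when $y\in\dom p$ and $p(y)=1$. A disjunction is forced when a disjunct is forced, and an existential sentence is forced when an instance is forced. Finally, $p$ forces $\neg\psi$ when no extension of $p$ in $Q$ forces $\psi$.

For each sentence, the conditions that decide it form a dense open set. By Lemma~\ref{lemma-levels}, this set is definable over $L_\alpha[g]$, so every good string meets it. The usual induction now shows that a sentence holds of a good string exactly when an initial segment of that string forces it. Take $p\subseteq u$ forcing $\varphi$.
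\end{proof}

\begin{proposition}\label{prop-switch}
We have $u\in\Imp_{\alpha+1}$ if and only if $T$ has no branch in $N$.
\end{proposition}

\begin{proof}
If $T$ has a branch, then by Lemmas~\ref{lemma-good} and~\ref{lemma-truth}, every sentence true of $u$ over $\Imp_\alpha$ is also true of some $s\neq u$. So $u\notin\Imp_{\alpha+1}$.

Suppose $T$ has no branch. By Lemma~\ref{lemma-levels}, there is a sentence over $\Imp_\alpha$ saying that $S$ is an unbounded class of ordinals and that every proper initial segment of its characteristic function is in $Q$. The string $u$ satisfies it, being good. Suppose that $s\neq u$ in $N$ also satisfies it.

Since $\nu$ is regular and uncountable in $N$, there is a closed unbounded set of limit $\rho<\nu$ for which $s\hook\beta_\rho$ is not eventually $0$ and differs from $u\hook\beta_\rho=u_{\beta_\rho}$. At these checkpoints (iii) must hold, with a final segment beginning at some $\gamma_{\eta(\rho)}$, where $\eta(\rho)<\rho$. By Fodor's lemma, $\eta(\rho)$ takes a fixed value $\eta$ for unboundedly many $\rho$. Then $\langle s(\gamma_{\eta+\zeta})\mid\zeta<\nu\rangle$ is a branch of $T$, a contradiction. So the sentence defines $u$ implicitly.
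\end{proof}

The ordinal $\alpha$ does not depend on $T$. Given the family $\langle T_i\mid i\in E\rangle$, the corresponding sequence of strings $\langle u^i\mid i\in E\rangle$ is in $L$, and so in $\Imp$. The set $\Imp_{\alpha+1}$ is also in $\Imp$. By Proposition~\ref{prop-switch},
$$\{i\in E\mid T_i\text{ has a branch in }N\}=\{i\in E\mid u^i\notin\Imp_{\alpha+1}\}\in\Imp,$$
which proves Lemma~\ref{lemma-technical}.

\begin{thebibliography}{99}

\bibitem{BR1} A. M. Brodsky and A. Rinot, A microscopic approach to Souslin-tree constructions, Part I, \emph{Ann. Pure Appl. Logic} 168 (2017), 1949--2007.

\bibitem{BR2} A. M. Brodsky and A. Rinot, A microscopic approach to Souslin-tree construction, Part II, \emph{Ann. Pure Appl. Logic} 172 (2021), 102904.

\bibitem{FHR} G. Fuchs, J. D. Hamkins and J. Reitz, Set-theoretic geology, \emph{Ann. Pure Appl. Logic} 166 (2015), 464--501.

\bibitem{GH} M. J. Groszek and J. D. Hamkins, The implicitly constructible universe, \emph{J. Symbolic Logic} 84 (2019), 1403--1421.

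\bibitem{H} J. D. Hamkins, Small forcing makes any cardinal superdestructible, \emph{J. Symbolic Logic} 63 (1998), 51--58.

\bibitem{HL} J. D. Hamkins and C. Leahy, Algebraicity and implicit definability in set theory, \emph{Notre Dame J. Formal Logic} 57 (2016), 431--439.

\bibitem{J75} T. Jech, Forcing with trees and ordinal definability, \emph{Ann. Math. Logic} 7 (1975), 387--409.

\bibitem{Jech} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem{Mc71} K. McAloon, Consistency results about ordinal definability, \emph{Ann. Math. Logic} 2 (1971), 449--467.

\bibitem{Mc74} K. McAloon, On the sequence of models $\mathrm{HOD}_n$, \emph{Fund. Math.} 82 (1974), 85--93.

\bibitem{Sim} S. G. Simpson, Implicit definability in arithmetic, \emph{Notre Dame J. Formal Logic} 57 (2016), 329--339.

\bibitem{Y1} U. Ya'ar, Iterating the cofinality-$\omega$ constructible model, arXiv:2109.05840.

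\bibitem{Y2} U. Ya'ar, Iterated club shooting and the stationary-logic constructible model, arXiv:2209.10247.

\bibitem{Z81} W. Zadro\.zny, Transfinite descending sequences of models $\mathrm{HOD}^\alpha$, \emph{Ann. Math. Logic} 20 (1981), 201--229.

\bibitem{Z83} W. Zadro\.zny, Iterating ordinal definability, \emph{Ann. Pure Appl. Logic} 24 (1983), 263--310.

\end{thebibliography}

\end{document}
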